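# Generic rectangulations: an exact formula and differential transcendence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the generating function of generic rectangulations, counted by vertical and horizontal walls, as a single elliptic hypergeometric integral. We then prove that the ordinary generating function satisfies no algebraic differential equation. By Reading's bijection, the same holds for 2-clumped permutations.

## 1. Introduction

A *generic* (or *strong*) *rectangulation* is a tiling of a rectangle by rectangles, no four of which share a corner. Two tilings are identified if a bijection of their tiles preserves the adjacency relations "below" and "left of". A *wall* is a maximal interior segment, and a rectangulation with $n$ rectangles has $n-1$ walls. Let $r_n$ be the number of generic rectangulations with $n$ rectangles, and set $r_0=1$. Put
$$R(t)=\sum_{n\ge0}r_nt^n,\qquad \mathcal R(A,B)=\sum A^{\#\text{vertical walls}}B^{\#\text{horizontal walls}},$$
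where the second sum is over nonempty rectangulations. Thus $R(t)=1+t\mathcal R(t,t)$.

### Previous results

Reading [18] proved that $r_n$ counts the 2-clumped permutations, those avoiding 3-51-2-4, 3-51-4-2, 2-4-51-3 and 4-2-51-3. He asked for a formula, and remarked that counting by vertical walls appears to be hard. Recurrences for $r_n$ are due to Inoue, Takahashi and Fujimaki [15] and to Conant and Michaels [7]. The strongest previous result is that of Fusy, Narmanli and Schaeffer [13]:
$$r_n\sim C\,(27/2)^n\,n^{-1-\pi/\arccos(7/8)} .$$
They deduced that $R$ is not D-finite; see also [3].

A series is *D-algebraic* if it satisfies a nonzero polynomial differential equation. Asinowski and Banderier [2] ask which families of rectangulations have D-algebraic generating functions. To our knowledge, no formula for $R$ was known, and it was not known whether $R$ is D-algebraic.

### New results

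For $|p|,|q|<1$, define
$$(z;p)=\prod_{j\ge0}(1-zp^j),\qquad \theta(z;p)=(z;p)(p/z;p),\qquad \Gamma(z)=\Gamma(z;p,q)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/z}{1-p^jq^kz}.$$
We write $\Gamma(uz^{\pm})=\Gamma(uz)\Gamma(u/z)$, and similarly for $\theta$. The elliptic gamma function $\Gamma$ is symmetric in $p$ and $q$, and
$$\theta(pz;p)=\theta(1/z;p)=-\theta(z;p)/z,\qquad \Gamma(pz)=\theta(z;q)\Gamma(z),\qquad \Gamma(z)\Gamma(pq/z)=1.\tag{1}$$

For small $A,B>0$, the cubic
$$f(X)=(X-AB)^2+4X(X-A)(X-B)$$
has roots $e_1<e_2<e_3<0$. Define
$$\varpi=\frac1\pi\int_{e_2}^{e_3}\frac{dX}{\sqrt{-f}},\qquad \Omega=2\int_{e_3}^\infty\frac{dX}{\sqrt f},\qquad \nu_A=\int_A^\infty\frac{dX}{\sqrt f},\qquad \nu_B=\int_B^\infty\frac{dX}{\sqrt f},$$
$$q=e^{-\Omega/\varpi},\qquad a=e^{-\nu_A/(2\varpi)},\qquad b=e^{-\nu_B/(2\varpi)},\qquad c=ab^2,\qquad p=\frac{q}{a^2c^2},$$
and
$$\Delta(z)=\Gamma(paz^\pm)^2\,\Gamma(cz^\pm)^2\,\frac{\theta(z^2;p)\,\theta(z^{-2};q)}{\theta(az^\pm;p)\,\theta(cz^\pm;q)}.\tag{2}$$

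**Theorem 1.** *Fix the ratio $A/B$. For all sufficiently small $A,B>0$,*
$$1+A\,\mathcal R(A,B)=-\frac{1}{2A\,\operatorname{Res}_{z=a}\big(\Delta(z)/z\big)}\oint_{|z|=1}\Delta(z)\,\frac{dz}{2\pi iz}.$$
*In particular, for $A=B=t$ we have $c=a^3$, $q=pa^8$, and*
$$R(t)=\frac{a^2\,(p;p)^2\,\theta(a^4;q)}{2t\,\big(\Gamma(p)\Gamma(pa^2)\Gamma(a^2)\Gamma(a^4)\big)^2}\oint_{|z|=1}\Delta(z)\,\frac{dz}{2\pi iz}.\tag{3}$$

The integral is a special case of Spiridonov's elliptic analogue of the Gauss hypergeometric function [19]. In (3), the parameters are power series determined by the linear differential equations of Lemma 4:
$$a^2=t+7t^2+61t^3+599t^4+6306t^5+\cdots,\qquad p=2t+9t^2+72t^3+683t^4+7042t^5+\cdots.$$
Expanding (3) gives $1+t+2t^2+6t^3+24t^4+116t^5+\cdots$, in agreement with Reading's table.

**Theorem 2.** *The series $R(t)$ is not D-algebraic. That is, there is no nonzero complex polynomial $P$ with $P(t,R,R',\dots,R^{(k)})=0$.*

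This gives an exponentially growing class of permutations, defined by four vincular patterns of length five, whose generating function is differentially transcendental. Such behaviour has been conjectured for certain classical pattern classes [1].

The usual proofs of differential transcendence in enumeration rely on a functional equation in the counting variable [8, 16], or concern series that retain catalytic variables [9, 10]. We use monodromy instead. A differential equation for $R$ would hold for every branch of $R$. Winding many times around $t=2/27$ would then force an explicit product of elliptic gamma functions to be D-algebraic (§6). Winding that product many times around $t=0$ gives a contradiction (§7).

## 2. A linear system

In §§2–3 the ratio $A/B$ is fixed, $B=s^2$, and $s>0$ is small.

A *plane bipolar orientation* is an acyclically oriented plane map with one source and one sink, called the poles, both on the outer face. An inner face has *type* $(k,l)$ if its left and right sides have $k$ and $l$ interior vertices. The *outer type* $(i,j)$ records the numbers of non-pole vertices on the left and right boundaries.

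We use the following known bijection (see [13, §2.4], triangulated case). Generic rectangulations correspond to plane bipolar orientations with at least one non-pole vertex, in which each inner face has a type $(k,l)$ with $k,l\ge1$ and carries one of $\binom{k+l-2}{k-1}$ decorations. Rectangles are the non-pole vertices, edges record the relation "below", and vertical walls are the inner faces. The decorations are Reading's wall shuffles. The outer type counts the rectangles touching the left and right sides.

Give a decorated face of type $(k,l)$ the weight $As^{k+l-2}$. The generating function of one face is then
$$\mathcal F(x,y)=\frac{Axy}{1-s(x+y)}.$$
Let $\mathcal G_{ij}$ be the total weight of the decorated orientations of outer type $(i,j)$. With $n$ rectangles, the sum of $k+l$ over all inner faces is $2n-i-j$. Hence a rectangulation with $v$ vertical and $h$ horizontal walls has weight $A^vB^hs^{2-i-j}$.

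Since $r_n$ grows at most exponentially and $n\ge i$, we have $\mathcal G_{j+1,1}=O((C's)^j)$ for a constant $C'$. So the series
$$g(y)=\sum_{j\ge0}\mathcal G_{j+1,1}\,y^{-j}$$
converges for $|y|\ge1$. If only one rectangle touches the right side, deleting it leaves an arbitrary, possibly empty, rectangulation. Therefore
$$g(1/s)=1+A\,\mathcal R(A,B).\tag{4}$$

The next lemma is an inversion in the style of Cartier and Foata [6].

**Lemma 3.** *Let*
$$K=(1-xy)\big(1-s(x+y)\big)+Ax^2y^2,\qquad N=\frac{1-s(x+y)-A-Axy}{K}.$$
*For small $|x|$ we have $\sum_{j\ge0}\mathcal G_{j+1,1}\,[y^j]N(x,y)=1$.*

*Proof.* Call an inner face *exposed* if its left side lies on the left boundary. The left-to-right dual of a bipolar orientation is acyclic, so an orientation with an inner face has an exposed face.

Consider pairs consisting of an orientation of outer type $(i,1)$ and a set $S$ of its exposed faces, counted with the sign $(-1)^{|S|}$. Only the orientation with no inner face survives, so the total signed weight is $\delta_{i1}$.

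Deleting the left sides of the faces in $S$ leaves an arbitrary decorated orientation. To recover the pair, attach along its left boundary a nonempty chain of blocks, each block being an unchanged edge or a new face. Consecutive blocks share a vertex, which lies on both the old and the new boundary. Hence $\sum_k\mathcal M_{ik}\mathcal G_{k1}=\delta_{i1}$ for $i\ge1$, where
$$\sum_{i,k}\mathcal M_{ik}x^iy^k=\frac{1-\mathcal F}{1-xy(1-\mathcal F)}=1+xyN.$$
Multiply by $x^{i-1}$ and sum over $i$. The sums converge absolutely because $N$ is holomorphic for $|x|,|y|\le1/2$. ∎

## 3. Proof of Theorem 1

As in the theory of quadrant walks [11], we uniformize the curve $K=0$.

**Sizes of the parameters.** As $s\to0$ we have $e_1=-\frac14+O(s^2)$, $e_2,e_3=O(s^4)$, and $e_3-e_2\sim4AB\sqrt{A+B}$. Also $f(X)=X^2(1+4X)(1+O(s^2))$ for $X\ge\min(A,B)$. Together with the classical estimate $(e_3-e_2)/(e_3-e_1)\sim16\sqrt q$, these give
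$$\varpi=1+O(s^2),\qquad a^2\sim A,\qquad b^2\sim B,\qquad q\sim A^2B^2(A+B),\qquad p\sim A+B.\tag{5}$$

**The curve.** Put $\eta=sy$, $\chi=1-xy$ and $X=A\eta/\chi$. Then $x=1/y-As/X$, and
$$X^2K/A=(A^2-X)\eta^2+(X+AB-2AX)\eta+X(X-B).$$
The discriminant in $\eta$ is $f(X)$. So $K=0$ is birational to the elliptic curve $Y^2=f(X)$, with $Y=2(A^2-X)\eta+X+AB-2AX$. Both $x$ and $y$ have degree two on this curve.

Let $O$ be the point at infinity, $P_A=(A,AB-A)$ and $P_B=(B,AB-B)$. The line $Y=AB-X$ shows that $(0,AB)=-P_A-P_B$. We identify the curve with $\mathbb C^*/q^{\mathbb Z}$ through
$$z(P)=a^{-1}\exp\Big(-\int_O^P\frac{dX}{\varpi Y}\Big).$$
The point $mP_A+nP_B$ then has coordinate $z=a^{2m-1}b^{2n}$.

The function $y$ vanishes at $-P_B$ and $-P_A-P_B$, and has a simple pole at $O$. By Abel's theorem its other pole is $-P_A-2P_B$. The divisors of $\chi=Asy/X$ and $x=(1-\chi)/y$ follow. Modulo $q^{\mathbb Z}$ we obtain:

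| function | zeros | poles |
|---|---|---|
| $y$ | $1/c,\ pc$ | $1/a,\ pa$ |
| $\chi$ | $1/a,\ 1/c$ | $c,\ pa$ |
| $x$ | $a,\ 1/a$ | $c,\ 1/c$ |

At $z=a$ we have $x=0$, $y=1/s$ and $\chi=1$. The table shows that $x(1/z)=x(z)$ and $y(p/z)=y(z)$.

Let $J(z)=\partial_yK(x(z),y(z))$. Then $J(1/z)=-J(z)$ and $J(a)=-s$. Its square is the discriminant of $K$ in $y$, a quartic in $x$. So $J$ has double poles at $c^{\pm1}$, and it vanishes at the four fixed points of $z\mapsto1/z$. Write $\theta=\theta(\cdot\,;q)$, and let $\propto$ denote equality up to a nonzero constant. Then
$$y\propto\frac{\theta(cz)\,\theta(z/(pc))}{\theta(az)\,\theta(z/(pa))},\qquad \chi\propto\frac{\theta(az)\,\theta(cz)}{\theta(ac^2z)\,\theta(z/c)},\qquad J\propto\frac{\theta(z^2)}{z\,\theta(cz^\pm)^2}.\tag{6}$$

**A functional equation.** By (5), (6) and $y(a)=1/s$,
$$y(z)=\frac{1+o(1)}{s(1-az)}\qquad\text{uniformly for }p\le|z|\le1/a.$$
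Hence $\varphi=Ag(y)/(y\chi)$ is holomorphic on this closed annulus.

On the curve, the numerator of $N$ equals $-A/\chi$. For $z$ near $a$, the roots of $K(x(z),\cdot)$ are $y(z)$ and $y(1/z)$. Expanding $N$ in partial fractions in $y$ turns Lemma 3 into
$$\varphi(z)-\varphi(1/z)=J(z).\tag{7}$$
By analytic continuation, (7) holds on the unit circle.

**Solving the equation.** Put $D=\Delta/J$. Then $D(1/z)=-D(z)$, and
$$D\propto\Gamma(paz^\pm)^2\,\Gamma(cz^\pm)\,\Gamma(pcz^\pm)\,\frac{\theta(z^2;p)}{z\,\theta(az^\pm;p)}.$$
Using (1), (6) and $q=pa^2c^2$, we find
$$-\frac{D(p/z)}{D(z)}=\frac{z^2}{p}\,\frac{\theta(pa/z)^2\,\theta(c/z)\,\theta(pc/z)}{\theta(az)^2\,\theta(cz/p)\,\theta(cz)}=\frac{\chi(p/z)}{\chi(z)}.$$
The product $\varphi\chi$ is a function of $y$, so it is invariant under $z\mapsto p/z$. Therefore the form $\omega=\varphi D\,dz/z$ is invariant under $z\mapsto p/z$.

By (5), the only poles of $\omega$ in $p\le|z|\le1$ are simple poles at $a$ and $p/a$. The involution exchanges these two poles, and it exchanges the two boundary circles. The residue theorem thus gives $\oint_{|z|=1}\omega=2\pi i\operatorname{Res}_a\omega$.

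Symmetrizing under $z\mapsto1/z$ and using (7), the left side equals $\frac12\oint\Delta\,dz/z$. On the right side,
$$\operatorname{Res}_a\omega=\frac{\varphi(a)}{J(a)}\operatorname{Res}_a\frac{\Delta}{z}=-A\,g(1/s)\operatorname{Res}_a\frac{\Delta}{z}.$$
With (4), this proves the first formula. Evaluating the residue from (2) gives (3). ∎

## 4. The periods

From now on $A=B=t$, $\nu=\nu_A$, $t_c=2/27$ and $\mathbf e(x)=e^{2\pi ix}$. Set
$$\tau=\frac{2\pi i\varpi}{\Omega},\qquad \beta=\frac{\nu}{2\Omega},\qquad \rho=1-8\beta,\qquad \kappa=\frac1\rho,\qquad \tilde q=\mathbf e(\tau).$$
Then $q=\mathbf e(-1/\tau)$, $p=\mathbf e(-\rho/\tau)$ and $a=\mathbf e(-\beta/\tau)$.

**Lemma 4.** *Let $\delta=t(1-t)(2-27t)$ and $\mathcal Lu=(\delta u')'+(24t-8)u$. The functions $\varpi,\Omega,\nu$ are analytic on $(0,t_c)$ and have the following properties.*

1. *$\mathcal L\varpi=\mathcal L\Omega=0$ and $\mathcal L\nu=-1$.*
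2. *$a^2=t+7t^2+\cdots$ and $p=2t+9t^2+\cdots$ are holomorphic at $0$.*
3. *$\kappa$ and $\tilde q$ are holomorphic at $t_c$, where $\tilde q$ has a simple zero.*
4. *$\kappa'>0$ on $(0,t_c]$, with $\kappa(0^+)=5$ and $\kappa(t_c)=\pi/\arccos(7/8)\approx6.22$.*

*Proof.* The substitution $X=tw$ gives $dX/\sqrt f=dw/\sqrt h$, where $h=(w-t)^2+4tw(w-1)^2$. The discriminant of $h$ is $16t^3(2-27t)(1-t)^2$. So its roots remain distinct and negative for $0<t<t_c$.

Direct expansion gives $\mathcal L\,h^{-1/2}=\partial_w(Sh^{-3/2})$, where
$$S=(-4+6t-30t^2)w^4+(3-26t+80t^2)w^3+(2+15t-45t^2)w^2+(2t-2t^2-3t^3)w+2t^3.$$
Since $S(1)=(1-t)^3=h(1)^{3/2}$, integration in $w$ proves part 1. Part 2 follows from (5) and the Frobenius method at $t=0$, where both exponents of $\mathcal L$ are zero.

At $t_c$ we have $h=\frac8{27}(w+\frac23)^2(w+\frac1{24})$. The largest root is simple, so $\Omega$ and $\nu$ are holomorphic at $t_c$. Elementary integration gives $\nu/\Omega=\frac1\pi\arctan\sqrt{3/5}$ there, which yields the stated value of $\kappa(t_c)$. Also $\varpi\to\infty$ as $t\uparrow t_c$, and the $j$-invariant $\tilde q^{-1}+744+\cdots$ has a simple pole at $t_c$. This proves part 3.

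By part 1, $\delta(\Omega\nu'-\Omega'\nu)$ has derivative $-\Omega$. It vanishes at $t_c$, so
$$\Big(\frac\nu\Omega\Big)'=\frac1{\delta\Omega^2}\int_t^{t_c}\Omega.$$
This is positive on $(0,t_c)$ and has a positive limit at $t_c$. Finally, $\nu/\Omega\to1/5$ as $t\to0$ by (5). ∎

Put $z=\mathbf e(-\zeta/\tau)$, and regard $\Delta$ as an even function of $\zeta$. With $\gamma(w)=\Gamma(\mathbf e(-w/\tau))$, the identities (1) give
$$\Delta=\frac{\prod_{l=1}^8\gamma(u_l+\zeta)\gamma(u_l-\zeta)}{\gamma(2\zeta)\gamma(-2\zeta)}=\frac{\gamma(1+\rho+2\zeta)}{\gamma(2\zeta)}\prod_{l=1}^8\frac{\gamma(u_l+\zeta)}{\gamma(1+\rho-u_l+\zeta)},\tag{8}$$
where
$$(u_l)=(\rho+\beta,\ \rho+\beta,\ \beta,\ 3\beta,\ 3\beta,\ 3\beta,\ 1-3\beta,\ \rho-\beta),\qquad \sum_l u_l=2+2\rho.$$
The poles of $\Delta$ lie in $\pm\mathcal C+\mathbb Z\tau$, where $\mathcal C=\{u_l+j+k\rho: 1\le l\le 8,\ j,k\ge0\}$. Theorem 1 becomes
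$$tR(t)=\frac{1}{2\pi i\operatorname{Res}_{\zeta=\beta}\Delta}\int_0^{\tau/2}\Delta\,d\zeta.\tag{9}$$
By Lemma 4, every $u_l$ is positive on $(0,t_c]$. The path lies on the imaginary axis and so meets no pole. Hence (9) continues $R$ along all of $(0,t_c)$.

## 5. Two lemmas on D-algebraic functions

We use the following standard facts; see [5] for the closure properties.

- A function is D-algebraic exactly when it and its derivatives generate a field of finite transcendence degree over $\mathbb C$. It then satisfies an equation with constant coefficients, and this equation persists under meromorphic continuation.
- D-algebraic functions are closed under field operations, differentiation, $\exp$ and $\log$. A solution of a nonzero polynomial differential equation with D-algebraic coefficients is D-algebraic.
- If $U(t)$ and $Z(t)$ are D-algebraic, so are $\theta(U;Z)$ and $(Z;Z)$. This follows from the heat equation, the differential equation of $\wp$, and Ramanujan's equations for Eisenstein series.

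**Lemma 5.** *Let $\mathcal V$ be a disc, and let $\Phi(t,x)=\sum_n\Phi_n(t)x^n$ be holomorphic on $\mathcal V\times\{|x|<\varepsilon\}$. Let $Z,Q$ be bounded, nonvanishing holomorphic functions on $\mathcal V$ with $\sup|Q|<1$. Suppose that the functions $\Phi(t,ZQ^m)$, for all large integers $m$, satisfy the same nonzero equation $P(y,y',\dots,y^{(k)})=0$ with constant coefficients. Then $\Phi_1Z$ is D-algebraic.*

*Proof.* Let $\partial_m=\partial_t+(Z'/Z+mQ'/Q)\,x\partial_x$, and write
$$P(\Phi,\partial_m\Phi,\dots,\partial_m^k\Phi)=\sum_n\pi_n(t,m)x^n.$$
This expression is a polynomial in $m$ with coefficients holomorphic in $(t,x)$. It vanishes at $x=ZQ^m$ for all large $m$.

Fix $t$. The first nonzero polynomial $\pi_n(t,\cdot)$, if there were one, would tend to zero as $m\to\infty$. That is impossible, so all $\pi_n$ vanish.

Taking $m=0$ shows that $\sum_n\epsilon^n\Phi_nZ^n$ solves $P=0$ as a formal series in a constant $\epsilon$. In particular, $\Phi_0$ is D-algebraic. Let $P_d$ be the lowest nonzero homogeneous part of $P(\Phi_0+y,\Phi_0'+y',\dots)$ in the variables $y,y',\dots$. Its coefficients are D-algebraic. Extracting the coefficient of $\epsilon^d$ shows that $\Phi_1Z$ solves $P_d=0$. ∎

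The second lemma is a function-field form of an argument of Hurwitz [14].

**Lemma 6.** *Let $\vartheta=W\partial_W$. Suppose that $S=\sum_ns_n(V)W^n\in\mathbb C(V)[[W]]$ satisfies $P(S,\vartheta S,\dots,\vartheta^kS)=0$ for a nonzero complex polynomial $P$. Then the number of finite poles of $s_n$ that are not poles of any of $s_0,\dots,s_{n-1}$ is bounded independently of $n$.*

*Proof.* Choose $P$ of minimal total degree. Then its partial derivatives $P_0,\dots,P_k$ do not all vanish at $S$. Let $v$ be the least $W$-adic valuation of the series $P_j(S,\vartheta S,\dots)$, and let $c_j\in\mathbb C(V)$ be their coefficients of $W^v$.

For $n>v$, expand $P$ by Taylor's formula at the truncation $\sum_{j<n}s_jW^j$, and extract the coefficient of $W^{n+v}$. This shows that
$$\Big(\sum_jc_jn^j\Big)s_n\in\mathbb C[s_0,\dots,s_{n-1}].$$
For large $n$, the first factor is a nonzero rational function of $V$ of bounded degree. Every new pole of $s_n$ is one of its zeros. ∎

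## 6. Winding around $t_c$

Let $\mathcal D=\{|\tilde q|<\varepsilon\}$ be a small neighbourhood of $t_c$, and let $\mathcal U$ be its upper half. By Lemma 4 we may assume that, on $\mathcal D$:

- $|\kappa-\kappa(t_c)|<\frac1{10}$, and $\operatorname{Im}\kappa$ has the sign of $\operatorname{Im}t$;
- $\operatorname{Im}\tau\ge4$ for $t\neq t_c$;
- $\operatorname{Re}u_l>0$, $|\operatorname{Im}u_l|<\frac12$ and $\frac12<|\mathbf e(\kappa u_l)|<2$ for all $l$.

The principal branch of $\tau$ on $\mathcal U$ has $-\frac12<\operatorname{Re}\tau<0$. Write $[x]=x+1/x$. On this branch define
$$Z=\mathbf e(\kappa\tau),\qquad T=\mathbf e(\kappa\beta),\qquad U=T^2,\qquad Q=T^8=\mathbf e(\kappa),$$
$$\Lambda=\sum_{n\ge1}\frac{Z^n}{n(1-Z^n)[U^n]},\qquad \Pi=\frac{\lim_{z\to a^3}(1-a^3/z)^3\Delta}{\lim_{z\to a}(1-a/z)\Delta}.$$
All of $Z,T,U,Q$ have modulus less than $1$ on $\mathcal U$. From (2),
$$\Pi=\left(\frac{\Gamma(pa^4)\Gamma(p/a^2)\Gamma(a^6)}{\Gamma(p)\Gamma(pa^2)\Gamma(a^2)\Gamma(a^4)}\right)^2\frac{\theta(a^6;p)\,\theta(a^4;q)}{a^4\,(q;q)^4\,\theta(a^4;p)\,\theta(a^{-2};p)}.$$
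By Lemma 4, $\Pi$ is a nonzero meromorphic function on a complex neighbourhood of $[0,t_c)$. In particular it is single-valued near $t=0$.

**Proposition 7.** *If $R$ is D-algebraic, then so is $\log\Pi+8\Lambda$.*

The proof has four steps.

### Step 1. Infinitely many branches of $R$

Work on the universal cover of $\mathcal D\setminus\{t_c\}$, and put $\lambda=\max(0,\operatorname{Im}\rho/\operatorname{Re}\rho)$. Consider the points at which
$$\operatorname{Re}\tau\ge0,\qquad \lambda\operatorname{Re}\tau\le\tfrac12.\tag{10}$$
The real-linear form $L(\zeta)=\operatorname{Im}\zeta-\lambda\operatorname{Re}\zeta$ then satisfies $L(\tau)\ge\frac72$. This gives $\operatorname{Im}(\tau/\rho)>0$, so $|p|,|q|<1$. Moreover,
$$\mathcal C\subset\{\zeta:\operatorname{Re}\zeta>0,\ L(\zeta)<\tfrac12\}.$$

Take the path in (9) to be the broken line $0\to i\to\tau/2$. Let $\zeta$ lie on it, and let $n\in\mathbb Z$.

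- If $n\ge1$, then $L(\pm\zeta+n\tau)\ge L(\tau)/2>\frac12$.
- If $n\le-1$, then $\operatorname{Re}(\pm\zeta+n\tau)\le0$.
- For $n=0$, we have $\operatorname{Re}(-\zeta)\le0$, and either $\operatorname{Re}\zeta=0$ or $L(\zeta)\ge1$.

So the path meets no pole, and (9) continues $R$ meromorphically along any route satisfying (10).

Given $m\ge1$, follow the real axis until $t$ is very close to $t_c$. Circle around $t_c$ until $m-\frac12<\operatorname{Re}\tau<m$. Since $\lambda\to0$ as $t\to t_c$, condition (10) holds on a small enough circle. Then move freely in $\mathcal U$, where $\lambda=0$.

We obtain a branch $R_m$ of $R$ on all of $\mathcal U$. It is given by (9) with $\tau$ replaced by $\tau_m=\tau+m$. This leaves $\tilde q$ unchanged and replaces $Z$ by $Z_m=ZQ^m$.

### Step 2. Factorizing the integrand

Let $\tilde\Gamma=\Gamma(\cdot\,;\tilde q,\mathbf e(-\rho))$. When $\tau$, $\kappa$ and $\kappa\tau$ lie in the upper half-plane, the modular relation of Felder and Varchenko [12, Theorem 4.1] states that
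$$\gamma(w)=e^{C(w)}\,\frac{\Gamma(\mathbf e(\kappa w);Z,Q)}{\tilde\Gamma(\mathbf e(w-\rho))},\qquad C(w)=\frac{\pi i}{3\rho\tau}\Big(w-\frac{1+\rho+\tau}2\Big)^3+(\text{affine in }w).$$
In the rest of this section, $X=\mathbf e(\zeta)$ and $Y=\mathbf e(\kappa\zeta)$. Insert the modular relation into the last expression in (8). Since $\sum u_l=2+2\rho$, the exponentials multiply to a constant times $XY$. Thus $\Delta\propto F(X)G(Y)$, where
$$F(X)=X\theta(X^2;\tilde q)\prod_l\frac{\tilde\Gamma(\mathbf e(-u_l)X)}{\tilde\Gamma(\mathbf e(u_l-\rho)X)},\qquad G(Y)=Y\theta(Y^2;Z)\prod_l\frac{\Gamma(T_lY;Z,Q)}{\Gamma(QY/T_l;Z,Q)},$$
and $(T_l)=(\mathbf e(\kappa u_l))=(T,T,T,T^3,T^3,T^3,T^5,T^{-1})$. On the $m$th branch, the only change in $F$ and $G$ is that $Z$ becomes $Z_m$.

The function $F$ is holomorphic for $e^\pi|\tilde q|<|X|<e^{-\pi}$, and $G$ is holomorphic for $2|Z|<|Y|<\frac12$. By (1), $F(\tilde q/X)=-F(X)$ and $G(Z/Y)=-G(Y)$. Their Laurent coefficients therefore satisfy
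$$F_{-j}=-\tilde q^{\,j}F_j,\qquad G_{-k}=-Z^kG_k.\tag{11}$$
In particular $F_0=0$.

Write $G=G^\circ H$, where $G^\circ$ is the value of $G$ at $Z=0$:
$$G^\circ(Y)=Y(1-Y^2)\prod_l\frac{(QY/T_l;Q)}{(T_lY;Q)},\qquad H(Y)=\prod_{j\ge1}\prod_{\pm}\Big((1-Z^jY^{\pm2})\prod_l\frac{(Z^jQY^{\pm1}/T_l;Q)}{(Z^jT_lY^{\pm1};Q)}\Big).$$
Since $H(1/Y)=H(Y)$, the function $\Delta^\circ=F(X)G^\circ(Y)$ is even in $\zeta$. It does not depend on $m$.

We have $\sum_l(T_l-Q/T_l)/(1-Q)=[T]+2[T]/[T^2]$. Expanding the logarithm of $H$ therefore gives, for small $Z$,
$$\log\frac{H(Y)}{H(T)}=\sum_{n\ge1}\frac{Z^n\,\ell(Y^n,T^n)}{n(1-Z^n)},\qquad \ell(Y,T)=\big([Y]-[T]\big)\Big(\frac{2[T]}{[T^2]}-[Y]\Big).\tag{12}$$

### Step 3. The branches depend holomorphically on $Z_m$

For a function $\phi(\zeta)=F(X)\sum_kb_kY^k$, define
$$\mathcal P\phi=\sum_{j\ne0}\sum_k\frac{F_jb_kX^jY^k}{2\pi i(j+k\kappa)},\qquad \mathcal I[\phi]=\int_0^i\phi\,d\zeta-(\mathcal P\phi)(i).$$
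Here the Laurent expansions are those valid at $\zeta=i$, and $\phi$ is assumed to continue holomorphically along $[0,i]$. Since $\kappa$ is not real, the denominators are bounded away from zero, locally uniformly in $t$. So $\mathcal P\phi$ is a primitive of $\phi$ wherever both Laurent series converge. The functional $\mathcal I$ is linear and preserves holomorphic dependence on parameters.

Restrict $t$ to a small disc $\mathcal V$ with closure in $\mathcal U$, on which $\operatorname{Res}_\beta\Delta^\circ\ne0$. For large $m$, the segment from $i$ to $\tau_m/2$ lies in the region where the series for $F$ and $G$ converge. At its endpoint, $X^2=\tilde q$ and $Y^2=Z_m$. By (11), the terms $(j,k)$ and $(-j,-k)$ of $\mathcal P(FG)$ cancel there. Hence the integral of $FG$ along the whole path equals $\mathcal I[FG]$.

Now treat $Z$ as an independent variable. We have shown that
$$tR_m(t)=\Phi(t,Z_m),\qquad \Phi(t,Z)=\frac{\mathcal I\big[\Delta^\circ H(Y)/H(T)\big]}{2\pi i\operatorname{Res}_\beta\Delta^\circ},$$
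where $\Phi$ is holomorphic near $Z=0$. By (12), its coefficient of $Z$ is
$$\Phi_1=\frac{\mathcal I[\Delta^\circ\,\ell(Y,T)]}{2\pi i\operatorname{Res}_\beta\Delta^\circ}.\tag{13}$$

### Step 4. Evaluating $\Phi_1$

The integrand in (13) telescopes, by the difference relation familiar from the Askey–Wilson weight [4]. Put
$$\Psi(\zeta)=\Delta^\circ(\zeta)\big([Y]-[T]\big)\frac{(1-Y/T)^2(1-Y/T^3)^2}{Y(1-Y^2)}.$$
The shift $\zeta\mapsto\zeta+1$ fixes $X$ and sends $Y$ to $QY$. From the product for $G^\circ$,
$$\Psi(\zeta+1)=\Delta^\circ(\zeta)\big([Y]-[T]\big)\frac{(1-TY)^2(1-T^3Y)^2}{QY(1-Y^2)}=-\Psi(-\zeta).$$
Subtracting gives
$$\Psi(\zeta+1)-\Psi(\zeta)=(1-Q^{-1})\,\Delta^\circ\,\ell(Y,T).\tag{14}$$

We next locate the poles of $\Psi$ in the rectangle $0\le\operatorname{Re}\zeta\le1$, $|\operatorname{Im}\zeta|\le1$. For large $m$, the factor $H$ is holomorphic and nonzero there, so we may read the poles from (2). As in Step 1, the sets $\pm\mathcal C+n\tau_m$ with $n\ne0$ miss the rectangle. Inside it, the following cancellations occur.

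- The double poles of $\Gamma(paz^\pm)^2$ and $\Gamma(cz^\pm)^2$ lie at points with $Y=T$ and $Y=T^3$, respectively. The two squared factors in $\Psi$ cancel them.
- The factor $[Y]-[T]$ cancels the poles of $1/\theta(az^\pm;p)$.
- The factor $\theta(z^2;p)$ cancels the poles of $1/(1-Y^2)$.

Only the simple poles of $1/\theta(cz^\pm;q)$ remain, at $\zeta=3\beta$ and $\zeta=1-3\beta$.

By the definition of $\mathcal I$, the value $\mathcal I[\Psi(\cdot+1)-\Psi]$ equals minus the integral of $\Psi$ along $0\to i\to1+i\to1$. The form $\Psi\,d\zeta$ is invariant under $\zeta\mapsto1-\zeta$. This map exchanges the two halves of the rectangle's boundary, and it exchanges the two poles. Therefore
$$\mathcal I[\Psi(\cdot+1)-\Psi]=2\pi i\operatorname{Res}_{3\beta}\Psi.$$
Combine this with (13) and (14), and use $\Delta\propto\Delta^\circ H$ on the principal branch. We obtain
$$\Phi_1=\kappa^2\tau^2\,\frac{([T^3]-[T])(1-T^2)^2}{(1-T^{-8})\,T^3\,(1-T^6)}\;\Pi\,\frac{H(T)}{H(T^3)}.\tag{15}$$

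Now suppose that $R$ is D-algebraic. All the branches $tR_m$ satisfy the same equation, so $\Phi_1Z$ is D-algebraic by Lemma 5. The functions $\kappa,\tau,T,Z$ are D-algebraic by Lemma 4. Hence (15) shows that $\log\Pi-\log\big(H(T^3)/H(T)\big)$ is D-algebraic.

Finally,
$$\ell(T^3,T)=-\frac8{[U]}+3[U]+[U^2]-[U^3]-2.$$
In (12), the first term contributes $-8\Lambda$. Each $[U^k]$ contributes $-\log\big(\theta(U^k;Z)/(1-U^k)\big)$, and the constant contributes $2\log(Z;Z)$. These last contributions are D-algebraic, which proves Proposition 7. ∎

## 7. Winding around $0$: proof of Theorem 2

Assume that $R$ is D-algebraic. Since $\kappa'>0$ on $(0,t_c]$, we have $|U|<1$ and $|Z|<1$ just above the segment $(0,t_c)$. So $\log\Pi+8\Lambda$ continues along the upper side of this segment to points close to $0$. It is D-algebraic there by Proposition 7. At these points put
$$\alpha=-\log p,\qquad \sigma=\log\frac p{a^2}=\log2-\tfrac52t+\cdots,\qquad \xi=\frac\alpha\sigma,\qquad V=e^{-\pi^2/\sigma},\qquad W=\mathbf e(-\xi/4).$$
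Then $Z=e^{-4\pi^2/\alpha}$ and $U=\mathbf e(1/\xi)$, with $\operatorname{Re}\xi>0$ and $\operatorname{Im}\xi<0$. The functions $\sigma$ and $V$ are holomorphic and nonconstant near $t=0$.

### Transforming $\Lambda$

Let $\chi_4$ be the nontrivial character modulo $4$. Consider the odd function
$$\frac{\coth(\pi x)\cot(\alpha x/2)}{x\cos\sigma x}.$$
Its integrals over large circles that stay away from its poles tend to zero. Summing its residues at $\pm2\pi n/\alpha$, at $\pm in$, at $\pm\pi n/(2\sigma)$ for odd $n$, and at $0$ gives
$$\sum_{n\ge1}\frac{1+Z^n}{n(1-Z^n)[U^n]}=\frac12\sum_{n\ge1}\frac{1+p^n}{n(1-p^n)\cosh n\sigma}+\sum_{n\ge1}\frac{\chi_4(n)}n\coth\frac{\pi^2n}{2\sigma}\cot\frac{\pi n\xi}4-\frac{4\pi^2-\alpha^2+6\sigma^2}{24\alpha}.\tag{16}$$
Similarly, summing the residues of $\dfrac{\cot(\xi x/2)}{x\cos x}-\dfrac2{\xi x^2}$ in the right half-plane gives
$$\sum_{n\ge1}\frac1{n[U^n]}=\sum_{n\ge1}\frac{\chi_4(n)}n\cot\frac{\pi n\xi}4+\psi(\xi),\qquad \psi(\xi)=\frac12\int_0^\infty\Big(\frac{\coth(\xi v/2)}{v\cosh v}-\frac2{\xi v^2}\Big)dv.\tag{17}$$

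We need two properties of $\psi$.

**(a)** The integral is holomorphic for $\operatorname{Re}\xi>0$. Splitting it at $v=1/|\xi|$ shows that $\psi(\xi)=O(\log|\xi|)$ as $\xi\to\infty$ with $|\arg\xi|\le\pi/4$.

**(b)** The two series in (17) continue $\psi$ to the half-plane $\operatorname{Im}\xi<0$. On $\operatorname{Im}\xi\le-\frac12$, the cotangent series is bounded and $(1-|U|)^{-1}=O(|\xi|^2)$. So $\psi$ has polynomial growth there.

Subtract (17) from (16). The left side becomes $2\Lambda$. The last term of (16) is D-algebraic, and the first sum on its right side is holomorphic at $t=0$. We conclude that
$$y=E(t)+\Theta(W,V)-\psi(\xi),\qquad \Theta(W,V)=2i\sum_{n\ge1}\frac{\chi_4(n)}n\,\frac{V^n}{1-V^n}\,\frac{1+W^n}{1-W^n},$$
is D-algebraic. Here $E$ is $\frac14\log\Pi$ plus a function holomorphic at $0$, so $E'$ is single-valued near $0$. Choose a nonzero complex polynomial $P$ with $P(y',\dots,y^{(k)})=0$.

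### Making the winding number complex

Continue $y$ counterclockwise along a small circle around $0$. For $\arg t>0$,
$$\operatorname{Im}\xi=-\arg t\cdot\operatorname{Re}(1/\sigma)+O\big(|\operatorname{Im}t|\log(1/|t|)\big).$$
Since $|\operatorname{Im}t|\le|t|\arg t$, this stays negative. So the continuation exists for any number of turns. After $m$ turns, $y$ becomes, up to an additive constant,
$$y_m=E(t)+\Theta\big(\mathbf e(-\xi_m/4),V\big)-\psi(\xi_m),\qquad \xi_m(t)=\xi(t)-\frac{2\pi im}{\sigma(t)}.$$

Fix a starting point $t_0$ at which $E'$ is regular and $\sigma'\ne0$, and allow $m$ to be complex. The function
$$m\longmapsto P\big(y_m'(t_0),\dots,y_m^{(k)}(t_0)\big)\tag{18}$$
is holomorphic on the half-plane $\operatorname{Im}\xi_m(t_0)<0$. By (b) and Cauchy's estimates, it has polynomial growth on $\operatorname{Im}\xi_m(t_0)\le-1$. It vanishes at every positive integer.

The large positive integers lie on a ray pointing strictly into this half-plane, so they violate the Blaschke condition. After division by a power of $\xi_m(t_0)$, the function (18) is bounded. It therefore vanishes identically.

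### The contradiction

Fix $\xi^*$ with $\operatorname{Im}\xi^*<0$. For each positive integer $n$, choose the complex number $m$ so that $\xi_m(t_0)=\xi^*+4n$. Then
$$\xi_m(t)=4n\,\frac{\sigma(t_0)}{\sigma(t)}+(\text{a function independent of }n).$$
By (a) and Cauchy's estimates on a fixed small disc, every $t$-derivative of $\psi(\xi_m(t))$ at $t_0$ is $O(\log n)$. The value of $\mathbf e(-\xi_m/4)$ at $t_0$ is $W^*=\mathbf e(-\xi^*/4)$, independently of $n$. With $\vartheta=W\partial_W$ and $\mu=2\pi i\,\sigma'(t_0)/\sigma(t_0)\ne0$, the chain rule gives
$$y_m^{(j)}(t_0)=(\mu n)^j\Big((\vartheta^j\Theta)\big(W^*,V(t_0)\big)+o(1)\Big)\qquad(j\ge1,\ n\to\infty).$$

Give $y^{(j)}$ weight $j$, and let $P^{\rm top}\neq0$ be the part of $P$ of highest weight. Letting $n\to\infty$ in (18) yields
$$P^{\rm top}(\vartheta\Theta,\dots,\vartheta^k\Theta)=0$$
at $(W^*,V(t_0))$. Here $W^*$ ranges over the punctured unit disc and $V(t_0)$ ranges over an open set. So the equation holds identically for the series
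$$\vartheta\Theta=4i\sum_{n\ge1}nW^n\sum_{d\mid n}\frac{\chi_4(d)}d\,\frac{V^d}{1-V^d}\in\mathbb C(V)[[W]].$$

If $n$ is an odd prime, the coefficient of $W^n$ has a pole at each of the $n-1$ primitive $n$th roots of unity. No earlier coefficient has a pole at any of them. This contradicts Lemma 6, and Theorem 2 is proved. ∎

## References

1. M. Albert, C. Homberger, J. Pantone, N. Shar, V. Vatter, Generating permutations with restricted containers, *J. Combin. Theory Ser. A* 157 (2018).
2. A. Asinowski, C. Banderier, From geometry to generating functions: rectangulations and permutations, *Sém. Lothar. Combin.* 91B (2024), #46.
3. A. Asinowski, J. Cardinal, S. Felsner, É. Fusy, Combinatorics of rectangulations: old and new bijections, *Combinatorial Theory* 5(1) (2025), #14.
4. R. Askey, J. Wilson, Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials, *Mem. Amer. Math. Soc.* 319 (1985).
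5. O. Bernardi, M. Bousquet-Mélou, K. Raschel, Counting quadrant walks via Tutte's invariant method, *Combinatorial Theory* 1 (2021).
6. P. Cartier, D. Foata, *Problèmes combinatoires de commutation et réarrangements*, Lecture Notes in Math. 85, Springer, 1969.
7. J. Conant, T. Michaels, On the number of tilings of a square by rectangles, *Ann. Comb.* 18 (2014).
8. L. Di Vizio, G. Fernandes, M. Mishna, Inhomogeneous order 1 iterative functional equations with applications to combinatorics, arXiv:2309.07680.
9. T. Dreyfus, C. Hardouin, Length derivative of the generating function of walks confined in the quarter plane, *Confluentes Math.* 13 (2021).
10. T. Dreyfus, C. Hardouin, J. Roques, M. Singer, On the nature of the generating series of walks in the quarter plane, *Invent. Math.* 213 (2018).
11. G. Fayolle, R. Iasnogorodski, V. Malyshev, *Random Walks in the Quarter-Plane*, Springer, 1999.
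12. G. Felder, A. Varchenko, The elliptic gamma function and $\mathrm{SL}(3,\mathbb Z)\ltimes\mathbb Z^3$, *Adv. Math.* 156 (2000).
13. É. Fusy, E. Narmanli, G. Schaeffer, On the enumeration of plane bipolar posets and transversal structures, *European J. Combin.* 116 (2024); arXiv:2105.06955.
14. A. Hurwitz, Sur le développement des fonctions satisfaisant à une équation différentielle algébrique, *Ann. Sci. École Norm. Sup.* (3) 6 (1889).
15. Y. Inoue, T. Takahashi, R. Fujimaki, Counting rectangular drawings or floorplans in polynomial time, *IEICE Trans. Fundamentals* E92-A (2009).
16. M. Klazar, Bell numbers, their relatives, and algebraic differential equations, *J. Combin. Theory Ser. A* 102 (2003).
17. S. Ruijsenaars, First order analytic difference equations and integrable quantum systems, *J. Math. Phys.* 38 (1997). (Introduces the elliptic gamma function.)
18. N. Reading, Generic rectangulations, *European J. Combin.* 33 (2012).
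19. V. Spiridonov, Essays on the theory of elliptic hypergeometric functions, *Russian Math. Surveys* 63 (2008).
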